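\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Rational Exponents for Prescribed Counting Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\ex(n,H,F)$ for the largest number of copies of $H$ in an $F$-free graph on $n$ vertices. Hou and Yang showed that every rational $\alpha\ge1$ is the exponent of $\ex(n,H,F)$ for some specially constructed $H$ and $F$. We show that the counting graph can be prescribed: for every graph $H$ with an edge and every rational $\alpha\in[v(H)-1,v(H)]$, there is a single connected graph $F$ such that
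\[
\ex(n,H,F)=\Theta(n^\alpha).
\]
The interval is best possible for stars. In particular, $H$ may be the clique on $\lceil\alpha\rceil$ vertices. We also prove the conjecture of English and Spiro that finite forbidden families realize every rational in $[v(H)-e(H)/\Delta(H),v(H)]$, and we show that one forbidden graph suffices when $H$ is triangle-free. For $H=K_t$, one forbidden graph realizes each rational in $[(t+\sqrt t+3)/2,\,t]$.
\end{abstract}

\section{Introduction}

We write $v(G)$, $e(G)$ and $\Delta(G)$ for the order, size and maximum degree of a graph $G$. For a graph $H$ and a finite family $\cF$ of graphs, the \emph{generalized Tur\'an number} $\ex(n,H,\cF)$ is the largest number of copies of $H$ in an $n$-vertex graph that has no subgraph in $\cF$. We write $\ex(n,H,F)$ when $\cF=\{F\}$, and we omit $H$ when $H=K_2$. The systematic study of this function goes back to Alon and Shikhelman~\cite{AS}.

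Erd\H{o}s and Simonovits (see~\cite{Erdos}) conjectured that every rational $\beta\in(1,2)$ is the exponent of $\ex(n,B)$ for some graph $B$. Bukh and Conlon~\cite{BC} proved this with a finite family in place of $B$. The conjecture itself was recently settled by a proof found by GPT-6 Astra, reported in~\cite{AB} and presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan~\cite{CJJ}.

Gerbner and Palmer~\cite{GP} conjectured that for every rational $\alpha\ge1$ there are graphs $H$ and $F$ with $\ex(n,H,F)=\Theta(n^\alpha)$. Hou and Yang~\cite{HY} proved this with $H$ of diameter at most $3$ and $F$ disconnected. Hu, Liu and Wu~\cite{HLW} then obtained a connected $F$ and an $H$ of diameter $2$, and they realized whole matrices of exponents by edge deletions. In both papers $H$ contains a large auxiliary clique, which serves to encode a finite forbidden family. Thus $H$ is tailored to $\alpha$, and its order depends on the family being encoded.

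For a prescribed counting graph, most known results need a forbidden family. English, Halfpap and Krueger~\cite{EHK} showed that families realize every rational in $[1,t]$ for $K_t$. They also showed that for a star $H$, no family has an exponent strictly between $1$ and $v(H)-1$. English and Spiro~\cite{ES} realized every rational in $[v(H)-e(H)/(2\Delta(H)^2),v(H)]$ for arbitrary $H$. They posed the following conjecture and proved it for trees.

\begin{conjecture}[{\cite[Conjecture~6.3]{ES}}]\label{conj:ES}
Let $H$ be a graph with an edge. For every rational $\alpha\in[v(H)-e(H)/\Delta(H),v(H)]$, there is a finite family $\cF$ with $\ex(n,H,\cF)=\Theta(n^\alpha)$.
\end{conjecture}

A preprint of van der Beek and Bishnoi~\cite{BB}, which we do not use, states the finite-family result for the interval $[v(H)-1,v(H)]$. With a single forbidden graph, Janzer, Longbrake and Yepremyan~\cite{JLY} proved that every $H$ with an edge has infinitely many exponents. Our main result gives every such $H$ a full unit interval of rational exponents.

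\begin{theorem}\label{thm:main}
Let $H$ be a graph with an edge. For every rational $\alpha\in[v(H)-1,v(H)]$, there is a connected graph $F$ such that
\[
\ex(n,H,F)=\Theta(n^\alpha).
\]
\end{theorem}

So for $\alpha>1$, the counting graph in the theorem of Hou and Yang may be any graph on $\lceil\alpha\rceil$ vertices that has an edge. The choice $H=K_{\lceil\alpha\rceil}$ has both the least possible diameter and the least possible order. The result on stars quoted above shows that no longer interval works for all $H$. For most graphs, however, we can go further.

\begin{theorem}\label{thm:degree}
Let $H$ be a graph with maximum degree $\Delta\ge1$, and let $\alpha\le v(H)$ be rational.
\begin{enumerate}[(i)]
\item If $\alpha\ge v(H)-e(H)/\Delta$ and every edge of $H$ lies in at most $c$ triangles, then $\ex(n,H,\cF)=\Theta(n^\alpha)$ for a family $\cF$ of at most $c+1$ connected graphs.
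\item If $\alpha\ge v(H)-e(H)/(3\Delta)$, then $\ex(n,H,F)=\Theta(n^\alpha)$ for a single connected graph $F$.
\end{enumerate}
\end{theorem}

Part (i) proves Conjecture~\ref{conj:ES}, with a single forbidden graph whenever $H$ is triangle-free. For $K_t$, the interval in the conjecture is $[t/2,t]$, and single graphs realize almost all of it.

\begin{theorem}\label{thm:cliques}
Let $\alpha\ge1$ be rational.
\begin{enumerate}[(i)]
\item If $(t+\sqrt t+3)/2\le\alpha\le t$, then $\ex(n,K_t,F)=\Theta(n^\alpha)$ for some connected graph $F$.
\item If $t$ is sufficiently large in terms of $\alpha$, then $\ex(n,K_t,F)=\Theta(n^\alpha)$ for some graph $F$.
\end{enumerate}
\end{theorem}

Our forbidden graphs arise from those of~\cite{CJJ} by adding vertices, called hubs, that are joined to a whole color class. The lower bounds come from known random algebraic constructions, so the work lies in the upper bounds. We embed $H$ one vertex at a time and let the embedded vertices serve as hubs. A triangle of $H$ may force the two color classes to share a hub, and this is why a family appears in Theorem~\ref{thm:degree}(i). To avoid shared hubs, we sort the host graph into levels. Vertices of low level have small common neighborhoods, while vertices of high level span few edges. A suitable ordering of $H$ makes the second effect outweigh the first.

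Section~\ref{sec:input} defines the forbidden graphs. Section~\ref{sec:family} proves the upper bound for families, and Section~\ref{sec:single} proves it for a single graph. Section~\ref{sec:shift} passes from small cliques to larger ones. The three theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} states what remains open.

\section{The forbidden graphs}\label{sec:input}

In this section, we state the two results that we import and construct the forbidden graphs. Let $\emb(H,G)$ be the number of embeddings (injective homomorphisms) of $H$ in $G$; it is a constant multiple of the number of copies. For disjoint $X,Y\subseteq V(G)$, let $G[X,Y]$ be the bipartite graph between them and $e(X,Y)$ its size. Put $d(y,X)=|N(y)\cap X|$. Implied constants depend only on the fixed graphs and parameters.

A \emph{rooted graph} is a graph $T$ with a nonempty proper subset of its vertices marked as roots. Call it \emph{$\rho$-dense} if every set $S$ of non-roots meets at least $\rho|S|$ edges. The \emph{power} $T^L$ consists of $L$ copies of $T$ that agree on the roots and are otherwise disjoint.

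\begin{theorem}[{\cite[Section~2]{CJJ}}]\label{thm:input}
For every rational $\sigma\ge1$, there is a connected bipartite $\sigma$-dense rooted graph $T$ such that $\ex(n,T^L)=O(n^{2-1/\sigma})$ for every fixed $L$.
\end{theorem}

The next result is Spiro's extension of the Bukh--Conlon construction; see also~\cite{ES}. Edges between roots play no role in it, since deleting them only strengthens the conclusion.

\begin{theorem}[{\cite[Proposition~2.1]{Spiro}}]\label{thm:spiro}
Let $H$ be a graph, let $\rho\ge1$ be rational, and let $T_1,\dots,T_m$ be $\rho$-dense rooted graphs. For every sufficiently large fixed $L$,
\[
\ex(n,H,\{T_1^L,\dots,T_m^L\})=\Omega\bigl(n^{v(H)-e(H)/\rho}\bigr).
\]
\end{theorem}

Fix a rational $\rho\ge1$ and a positive integer $L$. If $\rho$ is an integer, put $F_0=K_{\rho,L}$ and $\cF_c=\{F_0\}$ for all $c\ge0$. Otherwise write
\[
\rho=s+\sigma,\qquad s=\lfloor\rho\rfloor-1,\qquad 1<\sigma<2.
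\]
Take $T$ from Theorem~\ref{thm:input} and put $B=T^L$. This is a connected bipartite graph; let $B_1,B_2$ be its color classes. For $0\le c\le s$, form $F_c$ from $B$ by adding two $s$-sets $U_1,U_2$ of new vertices, the \emph{hubs}, with $|U_1\cap U_2|=c$, and joining $U_1$ to all of $B_1$ and $U_2$ to all of $B_2$. For $c\ge0$ put
\[
\cF_c=\{F_0,\dots,F_{\min\{c,s\}}\}.
\]
All these graphs are connected, and $F_0$ is bipartite.

\begin{prop}\label{prop:lower}
If $L$ is large in terms of $H$ and $\rho$, then $\ex(n,H,\cF_c)=\Omega(n^{v(H)-e(H)/\rho})$ for every $c$.
\end{prop}

\begin{proof}
The graph $K_{\rho,L}$ is a power of the star rooted at its $\rho$ leaves. For nonintegral $\rho$, the graph $F_c$ is the $L$th power of $T$ with hubs added as roots. Each non-root gains $s$ edges to roots, so this rooted graph is $\rho$-dense. Now apply Theorem~\ref{thm:spiro}.
\end{proof}

All upper bounds below hold for every fixed $L$. For integral $\rho$ they concern complete bipartite forbidden graphs, as in~\cite{AS,JLY}; the new case is that of nonintegral $\rho$.

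Suppose that $\rho$ is nonintegral. An \emph{$(i,j)$-crown} in $(X,Y)$ is a copy of $B$ in $G[X,Y]$ together with $i$ further vertices of $Y$ adjacent to all its vertices in $X$, and $j$ further vertices of $X$ adjacent to all its vertices in $Y$. The following lemma is an unbalanced form of the Erd\H{o}s--Simonovits reduction theorem~\cite{ErdosSim}.

\begin{lemma}\label{lem:crown}
For all integers $i,j\ge0$, there is a constant $C\ge1$ with the following property. If $M\ge1$, $|X|\le M^{\sigma+i}$, $|Y|\le M^{\sigma+j}$, and $(X,Y)$ has no $(i,j)$-crown, then
\[
e(X,Y)\le CM^{2\sigma+i+j-1}.
\]
\end{lemma}

\begin{proof}
We use induction on $i+j$. The case $i=j=0$ is Theorem~\ref{thm:input}. By symmetry assume $i\ge1$, and put $m=\lfloor M^{\sigma+i-1}\rfloor$. Delete from $Y$ the vertices with fewer than $m$ neighbors in $X$. This removes at most $M^{2\sigma+i+j-1}$ edges. Suppose that $E>0$ edges remain. Since
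\[
\sum_{y\in Y}\sum_{x\in N(y)\cap X}d(x,Y)=\sum_{x\in X}d(x,Y)^2\ge E^2/|X|,
\]
there is $y\in Y$ such that $d(x,Y)$ has average at least $E/|X|$ on $N(y)\cap X$. Let $X'$ consist of the $m$ vertices of $N(y)\cap X$ with largest $d(x,Y)$. The pair $(X',Y\setminus\{y\})$ has no $(i-1,j)$-crown, since $y$ would extend it to an $(i,j)$-crown. By induction,
\[
m(E/|X|-1)\le e(X',Y\setminus\{y\})=O(M^{2\sigma+i+j-2}).
\]
Hence $E/|X|=O(M^{\sigma+j-1})$, which gives the result.
\end{proof}

An $(s,s)$-crown is a copy of $F_0$. Splitting the larger set into parts no larger than the smaller one, we see that disjoint nonempty sets in an $F_0$-free graph satisfy
\begin{equation}\label{eq:density}
e(X,Y)=O\bigl(|X||Y|\min\{|X|,|Y|\}^{-1/\rho}\bigr).
\end{equation}

\section{Using embedded vertices as hubs}\label{sec:family}

In this section, we prove the upper bound behind Conjecture~\ref{conj:ES}.

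\begin{theorem}\label{thm:family}
Suppose that $\rho\ge\Delta(H)$ and that every edge of $H$ lies in at most $c$ triangles. Then
\[
\ex(n,H,\cF_c)=O\bigl(n^{v(H)-e(H)/\rho}\bigr).
\]
\end{theorem}

\begin{proof}
Let $G$ be an $n$-vertex $\cF_c$-free graph and put $M=n^{1/\rho}$. By a random choice, there is a partition $(V_w)_{w\in V(H)}$ of $V(G)$ such that a constant proportion of the embeddings of $H$ send every $w$ into $V_w$. For $S\subseteq V(H)$ and $w\notin S$, put $a_w=|N_H(w)\cap S|$, and let
\[
\mu(S)=\sum_{w\notin S}(\rho-a_w)-e(H-S).
\]
The theorem is the case $S=\emptyset$ of the following claim.

\begin{claim}
Let $\varphi$ embed $H[S]$ with $\varphi(z)\in V_z$ for all $z\in S$. For each $w\notin S$, let $X_w\subseteq V_w$ be a set of at most $M^{\rho-a_w}$ common neighbors of $\varphi(N_H(w)\cap S)$. Then $\varphi$ has $O(M^{\mu(S)})$ extensions to $H$ that send each $w\notin S$ into $X_w$.
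\end{claim}

We prove the claim by downward induction on $|S|$, the case $S=V(H)$ being trivial. Fix $w\notin S$, let $d$ be its number of neighbors outside $S$, and put $b=\rho-a_w$. Then $d\le b$ and $\mu(S\cup\{w\})=\mu(S)-b$. For a neighbor $u\notin S$ of $w$ and for $y\in X_w$, put
\[
\kappa_u(y)=d(y,X_u)/M^{\rho-a_u-1}.
\]
Since $a_u+1\le\rho$, the set $N(y)\cap X_u$ splits into at most $1+2\kappa_u(y)$ parts of size at most $M^{\rho-a_u-1}$. Send $w$ to $y$ and apply induction to each choice of parts. The number of extensions is
\[
O(M^{\mu(S)-b})\sum_{y\in X_w}\prod_u(1+2\kappa_u(y)).
\]
As $|X_w|\le M^b$ and the product is at most $3^d(1+\sum_u\kappa_u(y)^d)$, it suffices to show that for each such $u$,
\begin{equation}\label{eq:moment}
\sum_{y\in X_w}\kappa_u(y)^d=O(M^b).
\end{equation}

Suppose first that $\rho$ is an integer. All vertices of $X_w$ share $a_w$ neighbors in $\varphi(S)$, so any $b$ vertices of $X_u$ have fewer than $L$ common neighbors in $X_w$. Hence
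\[
\sum_{y\in X_w}\binom{d(y,X_u)}{b}\le L|X_u|^b\le LM^{b(\rho-a_u)}.
\]
This gives $\sum_y\kappa_u(y)^b=O(M^b)$, and \eqref{eq:moment} follows from $d\le b$.

Now let $\rho$ be nonintegral, so that $d<b$. We have $a_u,a_w\le\Delta(H)-1\le s$. Put $i=s-a_u$ and $j=s-a_w$, so that $|X_u|\le M^{\sigma+i}$ and $b=\sigma+j$. An $(i,j)$-crown in $(X_u,X_w)$, together with the images of $N_H(u)\cap S$ and $N_H(w)\cap S$, would form $F_{c'}$, where
\[
c'=|N_H(u)\cap N_H(w)\cap S|\le\min\{c,s\}.
\]
So there is no such crown. Let $C$ be the constant of Lemma~\ref{lem:crown} and put $A=7C$. We show that
\begin{equation}\label{eq:tail}
|\{y\in X_w:\kappa_u(y)\ge\lambda\}|\le(AM/\lambda)^b\qquad\text{for all }\lambda\ge1.
\end{equation}
Since $|X_w|\le M^b$ and $\kappa_u\le M$, we may assume $A\le\lambda\le M$. Then $M_1=AM/\lambda$ lies in $[1,M]$. If \eqref{eq:tail} fails, choose a set $Y$ of $\lfloor M_1^b\rfloor$ vertices with $\kappa_u\ge\lambda$. Split $X_u$ into at most $3(M/M_1)^{\sigma+i}$ parts of size at most $M_1^{\sigma+i}$. Applying Lemma~\ref{lem:crown} to each part gives
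\[
\tfrac12AM_1^{b-1}M^{\sigma+i}=\tfrac12M_1^b\lambda M^{\sigma+i-1}\le e(X_u,Y)\le3CM_1^{b-1}M^{\sigma+i},
\]
a contradiction. Finally, as $d<b$, summing \eqref{eq:tail} over dyadic values of $\lambda$ gives \eqref{eq:moment}.
\end{proof}

\section{Forbidding one graph only}\label{sec:single}

In this section, we show that $F_0$ alone gives the same upper bound when $\rho$ is somewhat larger. Throughout the section $\rho=s+\sigma$ is nonintegral.

\begin{theorem}\label{thm:single}
Suppose that $\rho>\max\{4,\Delta(H)+2\}$ and that one of the following holds:
\begin{enumerate}[(a)]
\item $\rho\ge e(H)$;
\item $\rho\ge3\Delta(H)$;
\item $H$ is complete and $\rho>(\sigma+1)v(H)/2$.
\end{enumerate}
Then $\ex(n,H,F_0)=O(n^{v(H)-e(H)/\rho})$.
\end{theorem}

The first hypothesis says that $s\ge3$ and $\Delta(H)\le s-1$. We need two lemmas. The first splits a set of vertices into a part with small common neighborhoods and a part that spans few edges.

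\begin{lemma}\label{lem:pack}
Let $G$ be $F_0$-free and let $m$ be a positive integer. To each $V\subseteq V(G)$ one can assign a subset $P_m(V)\subseteq V$, empty if $m>|V|$, and sets $Z(x)$ of size at most $s^2$ for $x\in V\setminus P_m(V)$, such that
\begin{enumerate}[(i)]
\item for every $s$-set $U$, fewer than $(s+1)m$ vertices $x\in V\setminus P_m(V)$ satisfy $U\subseteq N(x)\setminus Z(x)$;
\item $e(P_m(V),P_m(V'))=O(|V||V'|m^{-1/\sigma})$ whenever $V$ and $V'$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{cell} is a pair $(U,S)$, where $U$ is an $s$-set and $S$ is a set of $m$ common neighbors of $U$. Start with $P^0=V$ and all $Z(x)$ empty. For $h=1,\dots,s+1$, choose a maximal family $\cP_h$ of cells $(U,S)$ such that the sets $S$ are disjoint subsets of $P^{h-1}$ and $U\cap Z(x)=\emptyset$ for all $x\in S$. Let $P^h$ be the union of these sets $S$. For each $(U,S)\in\cP_h$ and $x\in S$, add the vertices of $U$ to $Z(x)$. At the end, put $P_m(V)=P^{s+1}$.

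If $x\in P^{h-1}\setminus P^h$, then $Z(x)$ does not change in round $h$ or later, so $|Z(x)|\le s^2$. By maximality, for each $U$ fewer than $m$ such vertices have $U\subseteq N(x)\setminus Z(x)$. This proves (i).

For (ii), consider an edge $xy$ with $x\in P_m(V)$ and $y\in P_m(V')$. Let $(U,S)$ be the first-round cell with $x\in S$. The vertex $y$ lies in $s+1$ cells whose $s$-sets are pairwise disjoint, so one of them, say $(U',S')$, has $U'\cap U=\emptyset$. For any two cells with $U\cap U'=\emptyset$, the graph $G[S\setminus U',S'\setminus U]$ is $B$-free, because $G$ is $F_0$-free. Hence
\[
e(S,S')\le\ex(2m,B)+2sm=O(m^{2-1/\sigma}).
\]
There are at most $(s+1)|V||V'|/m^2$ pairs of cells to consider, and (ii) follows.
\end{proof}

The second lemma supplies the order in which we embed $H$. Given an ordering of $V(H)$, let $k_w$ be the number of neighbors of $w$ that precede $w$.

\begin{lemma}\label{lem:order}
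Let $H$ be as in Theorem~\ref{thm:single}, with at least one edge and no isolated vertices. There is $\eta>0$ with the following property. Given weights $i_w\ge0$ for $w\in V(H)$, put $I=\max_{uw\in E(H)}\min\{i_u,i_w\}$. Then there are an ordering of $V(H)$ and, for each $w$ with $k_w\ge1$, an earlier neighbor $u(w)$ such that the numbers $j_w=\min\{i_w,i_{u(w)}\}$ satisfy
\begin{enumerate}[(i)]
\item $j_w=i_w$, and hence $i_w\le I$, whenever $k_w\ge2$;
\item $\sum_{w:\,k_w\ge1}\bigl(\rho-(\sigma+1)k_w\bigr)j_w\ge\eta I$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the vertices by nonincreasing weight. Call a vertex a \emph{peak} if it precedes all its neighbors; no two peaks are adjacent. Now move each peak to just after its first neighbor, placing peaks with the same first neighbor in any order. In the new ordering, let $u(w)$ be any earlier neighbor of $w$.

A peak $w$ has $k_w=1$ and $j_w=i_{u(w)}$. If $w$ is not a peak, then its earlier neighbors also preceded it in the old ordering, so $j_w=i_w$. This proves (i). It also shows that if $w_1,\dots,w_m$ are the vertices with $k_w\ge1$, in the new order, then $j_{w_1}\ge\dots\ge j_{w_m}$.

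A vertex $z$ with $k_z=0$ is not a peak. So some neighbor of $z$ used to precede it and now follows it, and this neighbor must be a peak whose first neighbor is $z$. Thus $z$ is immediately followed by a peak. The first vertex of the new ordering is the first non-peak of the old one, and its weight is $I$. Hence $j_{w_1}=I$.

Let $e_N=k_{w_1}+\dots+k_{w_N}$. This is the number of edges in the initial segment ending at $w_N$. By the previous paragraph that segment has at most $2N$ vertices, so $e_N\le\Delta(H)N$. Moreover $e_1=1$ and $e_2\le3$, because the segment ending at $w_2$ either has three vertices or ends with a peak. If $H$ is complete, then $e_N=\binom{N+1}2\le Nv(H)/2$.

We deduce that $S_N=\rho N-(\sigma+1)e_N$ is positive for every $N$. In cases (b) and (c) this is immediate, as $\sigma+1<3$. In case (a) it follows from $e_N\le\rho$ when $N\ge3$, from $\rho>4$ when $N=1$, and from $2\rho\ge6+2\sigma>3(\sigma+1)$ when $N=2$. Only finitely many values of $S_N$ can occur, so they are all at least some $\eta>0$. With $j_{w_{m+1}}=0$, the sum in (ii) equals
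\[
\sum_{N=1}^mS_N(j_{w_N}-j_{w_{N+1}})\ge\eta I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The hypotheses are preserved by deleting a vertex of $H$, so we use induction on $v=v(H)$. An isolated vertex contributes a factor of at most $n$, so we may assume that $H$ has an edge and no isolated vertices. Let $G$ be an $n$-vertex $F_0$-free graph containing $H$, and put
\[
p=n^{-1/\rho},\qquad \alpha=v-e(H)/\rho.
\]
By induction, every $u\in V(H)$ satisfies
\begin{equation}\label{eq:induction}
\emb(H-u,G)=O\bigl(n^\alpha p^{\rho-d_H(u)}\bigr)=O(n^\alpha p^2).
\end{equation}

\medskip\noindent\emph{Step 1: choosing the parts.}
Put $\varepsilon=1/(4\rho v)$. For disjoint nonempty sets $V_w\subseteq V(G)$, $w\in V(H)$, let $f_w=|V_w|/n$, and let $\Phi$ be the set of embeddings that send every $w$ into $V_w$. Choose these sets to maximize $|\Phi|/\prod_wf_w^\varepsilon$. A random partition shows that the maximum is at least $v^{-v}\emb(H,G)$. It therefore suffices to prove
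\begin{equation}\label{eq:goal}
|\Phi|=O\Bigl(n^\alpha\prod_wf_w^\varepsilon\Bigr).
\end{equation}
Note that $\prod_wf_w^\varepsilon\ge p^{1/4}$. By maximality, every $Y\subseteq V_u$ satisfies
\begin{equation}\label{eq:small}
|\{\varphi\in\Phi:\varphi(u)\in Y\}|\le(|Y|/|V_u|)^\varepsilon|\Phi|.
\end{equation}

\medskip\noindent\emph{Step 2: fixing the levels.}
Let $m_i=2^i\lceil np^s\rceil$, and note that $np^s=p^{-\sigma}$. The \emph{level} $\ell(x)$ of $x\in V_w$ is the least $i\ge0$ with $x\notin P_{m_i}(V_w)$. Let $Z(x)$ be the set that Lemma~\ref{lem:pack} provides for this $i$. All levels are $O(\log n)$. Write $V_w^{\ge i}$ for the set of vertices of $V_w$ with level at least $i$. There is a constant $C$ such that for $u\ne w$ and $i\ge0$,
\begin{equation}\label{eq:levels}
e(V_u^{\ge i},V_w^{\ge i})\le C|V_u||V_w|\,p\,(f_uf_w)^{-1/\rho}\,2^{-i/\sigma}.
\end{equation}
For $i=0$ this follows from \eqref{eq:density}. For $i\ge1$ it follows from Lemma~\ref{lem:pack}(ii) with $m=m_{i-1}$.

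For $\varphi\in\Phi$, let $I$ be the maximum of $\min\{\ell(\varphi(u)),\ell(\varphi(w))\}$ over the edges $uw$ of $H$. The \emph{type} of $\varphi$ is the vector with entries $i_w=\min\{\ell(\varphi(w)),I+1\}$. It determines $I$ by the formula in Lemma~\ref{lem:order}. At most $(I+2)^v$ types have a given $I$, and $\sum_{I\ge0}(I+2)^{-2}<1$. So we can fix a type $(i_w)$ shared by at least $\theta|\Phi|$ embeddings, where $\theta=(I+2)^{-v-2}$.

Let $W_w$ be the set of vertices of $V_w$ with level exactly $i_w$ if $i_w\le I$, and let $W_w=V_w^{\ge I+1}$ otherwise. Put $\Lambda=(4e(H)/\theta)^{1/\varepsilon}$, and for adjacent $u,w$ put
\[
D_{uw}=\min\bigl\{n,\ C\Lambda\,np\,f_w(f_uf_w)^{-1/\rho}\,2^{-\min\{i_u,i_w\}/\sigma}\bigr\}.
\]
By \eqref{eq:levels}, at most $|V_u|/\Lambda$ vertices of $W_u$ have more than $D_{uw}$ neighbors in $W_w$. By \eqref{eq:small}, at most $\theta|\Phi|/(4e(H))$ embeddings send $u$ to such a vertex. Discarding these for all $2e(H)$ ordered pairs leaves a set $\Phi'$ of at least $\theta|\Phi|/2$ embeddings, each satisfying
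\[
\varphi(w)\in W_w\quad\text{and}\quad d(\varphi(u),W_w)\le D_{uw}\qquad\text{for all adjacent }u,w.
\]

\medskip\noindent\emph{Step 3: exceptional embeddings.}
Order $V(H)$ by Lemma~\ref{lem:order}. Consider a vertex $w$ with $k=k_w\ge1$, and let $u_1=u(w),u_2,\dots,u_k$ be its earlier neighbors. Put $D=D_{u_1w}$, and define $q>0$ by
\[
Dq^{s-1}=2^s(s+1)m_{i_w}.
\]
Since $D\le n$ and $s\ge3$, we have $q\ge p^{s/(s-1)}\ge p^{3/2}$. For $\varphi\in\Phi'$ and $1\le h\le k$, let
\[
X_h=\{x\in W_w:\varphi(u_1),\dots,\varphi(u_h)\in N(x)\setminus Z(x)\}.
\]
Then $|X_1|\le D$. Call $\varphi$ \emph{exceptional} if $\varphi(u)\in Z(\varphi(w))$ for some adjacent $u,w$, or if $|X_h|>Dq^{h-1}$ for some $w$ and some $2\le h\le k_w$.

\begin{claim}\label{clm:exceptional}
There are $O(n^\alpha p^{1/2})$ exceptional embeddings.
\end{claim}

By \eqref{eq:induction}, the first condition accounts for $O(n^\alpha p^2)$ embeddings. For the second, fix $w$ and the least offending $h$, and fix the restriction of $\varphi$ to $H-u_h$. This determines $X=X_{h-1}$, whose size is at most $D'=Dq^{h-2}$. Since $X_h\subseteq X$, we have $q<1$. The vertex $\varphi(u_h)$ must lie in $N(x)\setminus Z(x)$ for more than $qD'$ vertices $x\in X$.

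Suppose that there are $\tau=\lceil2s/q\rceil$ possible values of $\varphi(u_h)$. On average over $x\in X$, the set $N(x)\setminus Z(x)$ contains at least $\tau qD'/|X|\ge2s$ of them. Put $g=s-h+1\ge1$. By the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an, some $g$ of these values lie together in $N(x)\setminus Z(x)$ for at least
\[
\frac{|X|}{\tau^g}\Bigl(\frac{\tau qD'}{2|X|}\Bigr)^g\ge D'(q/2)^g=2^{-g}Dq^{s-1}\ge(s+1)m_{i_w}
\]
vertices $x\in X$. With $\varphi(u_1),\dots,\varphi(u_{h-1})$ they form an $s$-set. As $k_w\ge2$, Lemma~\ref{lem:order}(i) shows that all vertices of $W_w$ have level exactly $i_w$, so this contradicts Lemma~\ref{lem:pack}(i). Hence $\varphi(u_h)$ has $O(1/q)=O(p^{-3/2})$ possible values, and \eqref{eq:induction} proves the claim.

\medskip\noindent\emph{Step 4: the remaining embeddings.}
We count the non-exceptional members of $\Phi'$ along the ordering. A vertex $w$ with $k_w=0$ has at most $nf_w$ images. If $k=k_w\ge1$, then $\varphi(w)$ lies in $X_k$, which is determined by the earlier images and has size at most $Dq^{k-1}$. Put $a=(s-k)/(s-1)\in(0,1]$. Using Lemma~\ref{lem:order}(i), we obtain
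\[
Dq^{k-1}=O\bigl(D^am_{i_w}^{1-a}\bigr)
=O\Bigl(\Lambda\,np^k\,\bigl(f_w(f_{u(w)}f_w)^{-1/\rho}\bigr)^a\,2^{-\frac{(\rho-(\sigma+1)k)j_w}{\sigma(s-1)}}\Bigr).
\]
Multiply these bounds over all $w$. The factors $np^{k_w}$ give $n^\alpha$. By Lemma~\ref{lem:order}(ii), the powers of $2$ give at most $2^{-\eta'I}$, where $\eta'=\eta/(\sigma(s-1))$.

It remains to find the exponent of $f_w$. The factor for $w$ itself contributes $1$ if $k_w=0$ and $a(1-1/\rho)$ otherwise, so it contributes at least $(s-k_w)/\rho$. Each of the at most $s-1-k_w$ later neighbors of $w$ subtracts at most $1/\rho$. The exponent is therefore at least $1/\rho\ge\varepsilon$. Together with Claim~\ref{clm:exceptional}, this yields
\[
|\Phi|\le\frac2\theta|\Phi'|=O\bigl(\theta^{-1}n^\alpha p^{1/2}\bigr)+O\Bigl(\theta^{-1}\Lambda^v2^{-\eta'I}n^\alpha\prod_wf_w^\varepsilon\Bigr).
\]
Both $\theta^{-1}$ and $\Lambda$ are bounded by polynomials in $I$, so $\theta^{-1}\Lambda^v2^{-\eta'I}=O(1)$. Since $I=O(\log n)$, the first term is $O(n^\alpha p^{1/4})$. This proves \eqref{eq:goal}.
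\end{proof}

\section{Shifting to larger cliques}\label{sec:shift}

In this section, we give two ways of enlarging the counted clique. The first raises the exponent by the same amount, and the second leaves it unchanged. Both use the following observation: by a random partition, every graph has a spanning $r$-partite subgraph that keeps a constant proportion of its $r$-cliques.

\begin{lemma}\label{lem:shift}
Let $r\ge2$, $k\ge1$ and $\beta\ge1$. Let $F$ be a connected graph with $\ex(n,K_r,F)=\Theta(n^\beta)$ and $\ex(n,K_j,F)=O(n^\beta)$ for $1\le j<r$. Form $F^{[k]}$ from $K_{r+k}$ by joining each $k$-subset of its vertices completely to its own new copy of $F$. Then
\[
\ex(n,K_{r+k},F^{[k]})=\Theta(n^{\beta+k}).
\]
\end{lemma}

\begin{proof}
Let $G_0$ be an $r$-partite $F$-free graph on $\lfloor n/2\rfloor$ vertices with $\Omega(n^\beta)$ copies of $K_r$. Take the join of $G_0$ with $k$ independent sets of nearly equal size, using $n$ vertices in all. This graph has $\Omega(n^{\beta+k})$ copies of $K_{r+k}$. Each of them has one vertex in every independent set, and the common neighborhood of these $k$ vertices is $V(G_0)$. So the join is $F^{[k]}$-free.

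For the upper bound, let $G$ be an $n$-vertex $F^{[k]}$-free graph. A graph on at most $n$ vertices that becomes $F$-free after deleting at most $v(F^{[k]})$ vertices has at most $Cn^\beta$ copies of $K_r$, for some constant $C$. Call a $k$-clique \emph{rich} if its common neighborhood contains more than $Cn^\beta$ copies of $K_r$. An $(r+k)$-clique all of whose $k$-subsets are rich would extend greedily to $F^{[k]}$. So every $(r+k)$-clique contains a $k$-clique that is not rich, and there are at most $Cn^{\beta+k}$ of them.
\end{proof}

The next construction uses extra components to occupy a set of universal vertices, in the spirit of~\cite{GMV} and~\cite{HY}.

\begin{lemma}\label{lem:apex}
Let $r\ge2$ and $\alpha\ge r-1$, and let $F$ be a connected graph with $\ex(n,K_r,F)=\Theta(n^\alpha)$. For $t\ge\max\{v(F),r+1\}$, let $F^*$ be the disjoint union of $F$ and $t-r$ copies of $K_{r+1}$. Then $\ex(n,K_t,F^*)=\Theta(n^\alpha)$.
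\end{lemma}

\begin{proof}
Join $K_{t-r}$ to an $r$-partite $F$-free graph with $\Omega(n^\alpha)$ copies of $K_r$. In this graph, any $t-r$ disjoint copies of $K_{r+1}$ use all of $K_{t-r}$. So it is $F^*$-free, which gives the lower bound.

Now let $G$ be $F^*$-free and contain a $t$-clique. That clique contains $F$, so $G$ has fewer than $2t$ disjoint copies of $K_{r+1}$. Hence a set $Z$ of bounded size meets every $(r+1)$-clique, and every $t$-clique has at most $r$ vertices outside $Z$. Those with fewer than $r$ vertices outside $Z$ number $O(n^{r-1})$.

For a $(t-r)$-clique $Q\subseteq Z$, let $G_Q$ be induced by the common neighbors of $Q$ outside $Z$. Suppose that $G_Q$ has more than $Cn^\alpha$ copies of $K_r$, with $C$ large. Then it contains $F$. As each vertex lies in at most $n^{r-1}$ copies of $K_r$, it also contains $t-r$ disjoint $r$-cliques that avoid this copy of $F$. Adding one vertex of $Q$ to each of them gives $F^*$, a contradiction. Summing over $Q$ completes the proof.
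\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In all three theorems the exponent $v(H)$ is realized by $F=K_{v(H)+1}$, as a balanced complete $v(H)$-partite graph shows. We therefore assume $\alpha<v(H)$. Whenever we use $F_0$ or $\cF_c$, we take $L$ large enough for Proposition~\ref{prop:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $\rho=e(H)/(v(H)-\alpha)$. In (i) we have $\rho\ge\Delta$, so Proposition~\ref{prop:lower} and Theorem~\ref{thm:family} show that $\cF_c$ works. In (ii) we have $\rho\ge3\Delta$. If $\rho$ is an integer or $H$ is triangle-free, the family from (i) is $\{F_0\}$. Otherwise $\Delta\ge2$, and Theorem~\ref{thm:single}(b) gives the upper bound for $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho=e(H)/(v(H)-\alpha)$, so that $\rho\ge e(H)\ge\Delta(H)$. If $\rho$ is an integer or $H$ is triangle-free, then $F_0$ works by Proposition~\ref{prop:lower} and Theorem~\ref{thm:family}. So assume that $\rho$ is nonintegral and $H$ contains a triangle. If $e(H)\ge\Delta(H)+2$, then $\rho>\Delta(H)+2\ge4$, and $F_0$ works by Theorem~\ref{thm:single}(a).

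In the remaining case, at most one edge avoids a vertex $z$ of maximum degree. Thus $H$ consists of a star with center $z$, an edge $xy$ between two of its leaves, and possibly some isolated vertices. Since $\rho$ is nonintegral, $\beta=\alpha-v(H)+2$ lies in $(1,2)$. By the case $H=K_2$, there is a connected graph $B'$ with $\ex(n,B')=\Theta(n^\beta)$. Let $F=(B')^{[1]}$. Lemma~\ref{lem:shift} with $r=2$ and $k=1$ gives
\[
\ex(n,H,F)=O\bigl(n^{v(H)-3}\ex(n,K_3,F)\bigr)=O(n^\alpha).
\]
The $F$-free graph constructed in that lemma is the join of an independent set of size $\lceil n/2\rceil$ with a graph $G_0$ that has $\Omega(n^\beta)$ edges. Send $z$ into the independent set, $xy$ to an edge of $G_0$, and the other vertices injectively to unused vertices of $G_0$. This gives $\Omega(n^{1+\beta+v(H)-3})=\Omega(n^\alpha)$ embeddings of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
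For (i), put $\delta=t-\alpha>0$, so that $2\delta\le t-\sqrt t-3$. We will realize the exponent $r-\delta$ for some $K_r$ with $r\le t$ and then shift. This calls for the parameter $\rho_r=r(r-1)/(2\delta)$. We choose $r$ so that the fractional part $\{\rho_r\}$ is small.

Put $\psi(r)=\rho_r-2r$, $r_0=\lceil2\delta\rceil+1$ and $J=\lceil\sqrt{2\delta}\,\rceil$. Then $r_0+J\le2\delta+\sqrt{2\delta}+3\le t$. For $r=r_0+h$ we have
\[
\psi(r)-\psi(r-1)=\frac{r-1}\delta-2\ge\frac h\delta.
\]
Hence $\psi(r_0+J)-\psi(r_0)\ge J(J+1)/(2\delta)\ge1$. So there is an $r$ with $r_0<r\le r_0+J$ and $\lfloor\psi(r)\rfloor>\lfloor\psi(r-1)\rfloor$. For this $r$ and $\rho=\rho_r$,
\begin{equation}\label{eq:fraction}
\{\rho\}=\{\psi(r)\}<\psi(r)-\psi(r-1)=\frac{2\rho}r-2.
\end{equation}
Also $r\ge3$ and $r-1\ge2\delta+1$, which gives $\rho>r+1\ge4$.

If $\rho$ is nonintegral, then $\sigma+1=2+\{\rho\}$, so \eqref{eq:fraction} says that $\rho>(\sigma+1)r/2$. By Theorem~\ref{thm:single}(c), or by Theorem~\ref{thm:family} if $\rho$ is an integer,
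\[
\ex(n,K_j,F_0)=O\bigl(n^{j-\binom j2/\rho}\bigr)\qquad(1\le j\le r).
\]
These exponents increase with $j$. The last one is $r-\delta$, and it is attained by Proposition~\ref{prop:lower}. If $r=t$ we are done. Otherwise Lemma~\ref{lem:shift} with $k=t-r$ gives a connected forbidden graph with exponent $t-\delta=\alpha$.

For (ii) with $\alpha=1$, take $F=K_{1,t}$. A graph of bounded degree has $O(n)$ cliques, and disjoint copies of $K_t$ attain this order. For $\alpha>1$, apply Theorem~\ref{thm:main} to $K_r$ with $r=\lceil\alpha\rceil$, and then apply Lemma~\ref{lem:apex}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} settles the single-graph problem on the largest interval that is common to all counting graphs of a given order. Theorem~\ref{thm:degree} settles it on the whole English--Spiro interval for triangle-free graphs. For graphs with triangles, we do not know whether the family in Theorem~\ref{thm:degree}(i) can always be replaced by one graph. The loss in Section~\ref{sec:single} arises because the edges of $B$ are found without using the common neighbors of their endpoints.

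For cliques, finite families realize every rational in $[1,t]$ by~\cite{EHK}, and our results fall short of this range. For a fixed $\alpha$, they cover all $t$ from $\lceil\alpha\rceil$ to $2\alpha-O(\sqrt\alpha)$ and all sufficiently large $t$, but not the values in between.

\begin{ques}
Is there, for every $t\ge3$ and every rational $\alpha\in[1,t]$, a single graph $F$ with $\ex(n,K_t,F)=\Theta(n^\alpha)$?
\end{ques}

The first case that we leave open is $t=3$ with $1<\alpha<2$.

\end{document}
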